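# A sharp blockade threshold and quantum liquid–vapor criticality on a Lieb lattice of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atom arrays give direct access to first-order quantum phase transitions and their critical points. On the Lieb lattice, experiments and finite-size numerics have indicated a quantum analog of the liquid–vapor transition. We establish this transition rigorously, in the thermodynamic limit and without a small parameter, for the nearest-neighbor model used in those numerics. First, we show that phases coexist at some detunings if and only if the blockade radius exceeds a threshold $R_c$, with $0.94<R_c/a<1.13$. Along a particle–hole-symmetric cut, we then determine the entire phase diagram: a single first-order line ends at a gapless critical point, where the density jump vanishes continuously and the susceptibility diverges. Finally, at fixed blockade radius, including the experimental value $R_b/a=1.2$, we prove that there is a first-order line with two ends, encircled by a gapped crossover. The main tool is an infrared bound that holds at arbitrary detunings and needs only reflections through sites.

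## I. Introduction

A first-order line that stops at a critical point is among the most familiar structures in statistical physics. It lets two phases be sharply distinct along one path and smoothly connected along another. Neutral-atom simulators [1] now make it possible to look for this structure at zero temperature, with a coherent drive in place of thermal fluctuations.

Hirsbrunner *et al.* [2] recently reported such a transition for Rydberg atoms on the Lieb lattice. Their evidence consists of experimental hysteresis, density-matrix renormalization group (DMRG) calculations on up to $9\times5$ unit cells, and a product-state model. This leaves open (i) at which blockade radii the transition exists in an infinite system, (ii) whether there is a true quantum critical point, and (iii) how the first-order line is situated in the full detuning plane.

Existing theory does not settle these questions. Classical decorated lattices are solved by summing out the decorating spins [3,4], but with a transverse field this step generates retarded many-body interactions. Quantum Pirogov–Sinai theory [5] requires a weak drive and cannot reach a critical point. Björnberg [6], extending Ref. [7], proved that the quantum Ising transition on $\mathbb Z^d$ is continuous. His argument needs an infrared bound, whose standard proof uses reflections through bonds [8,9], whereas every mirror line of the Lieb lattice passes through sites. A sublattice detuning has also been proposed for steering around an Ising transition during state preparation [10].

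In this work, we first identify a sharp threshold in the blockade radius and prove that a quantum critical point sits at that threshold. We then turn to the fixed-radius plane studied in Ref. [2], where the two phases are generally not related by any symmetry. There we construct the first-order line and show that it has a second end. Complete proofs are given in the appendices.

## II. Ground states and particle–hole symmetry

The A sites of the Lieb lattice form a square lattice of spacing $2a$. The B and C sites lie at the midpoints of its horizontal and vertical links. We study

$$
H=\frac{\Omega}{2}\sum_i X_i-\Delta\sum_i n_i+\Delta_{\rm L}\sum_{i\in {\rm B,C}}n_i+V\sum_{\langle ij\rangle}n_in_j ,\tag{1}
$$

where $n_i$ is the Rydberg occupation, $X_i$ flips atom $i$, $\Omega,V>0$, and $V/\Omega=(R_b/a)^6$. This is the nearest-neighbor model behind the DMRG liquid–vapor diagram in Fig. 3(b) of Ref. [2].

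Set $\sigma_i=1-2n_i$ on A and $\sigma_i=2n_i-1$ on B and C. Up to a constant and a unitary change of the sign of $X_i$,

$$
H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i h_i\sigma_i-\Gamma\sum_iX_i,\tag{2}
$$

$$
J=\frac V4,\qquad \Gamma=\frac\Omega2,\qquad h_{\rm A}=V-\frac\Delta2,\qquad h_{\rm B}=h_{\rm C}=\frac{\Delta-\Delta_{\rm L}-V}{2}.
$$

The sublattice magnetization of Ref. [2] becomes $M_s=\langle\sigma_{\rm A}+\sigma_{\rm B}\rangle/2$. Flipping all spins reverses $M_s$ and maps

$$
(\Delta,\Delta_{\rm L})\mapsto(4V-\Delta,\;2V-\Delta_{\rm L}).\tag{3}
$$

We call the fixed point $(2V,V)$ the *symmetric point*.

By a ground state we mean a Gibbs state of the imaginary-time path integral in infinite space and time (Appendix A). This includes every thermodynamic limit of ground states on tori. All ground states lie between a BC-rich state $\langle\cdot\rangle^+$ and an A-rich state $\langle\cdot\rangle^-$. We define the jump

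$$
D=M_s^+-M_s^-\ge0 .
$$

If $D=0$, the ground state is unique. If $D>0$, the phases *coexist*: the energy density has a kink as a function of $\Delta_{\rm L}$, and the transition is first order.

## III. Quantum liquid–vapor transition

We begin with the blockade radii at which a transition can occur at all.

**Theorem 1 (sharp threshold).** *There is a constant $\kappa_c\in[1/\sqrt2,2]$ such that, with $V_c=\kappa_c\Omega$:*

*(a) For $V\le V_c$, the ground state is unique at every $(\Delta,\Delta_{\rm L})$.*

*(b) For $V>V_c$, the phases coexist at the symmetric point, and $D$ attains its maximum over the detuning plane there.*

*(c) This maximum tends to zero as $V\downarrow V_c$. For $V>2\Omega$, it is at least $2(1-4\Omega^2/V^2)^{1/8}$.*

The threshold radius $R_c=\kappa_c^{1/6}a$ thus lies between $2^{-1/12}a$ and $2^{1/6}a$. At $R_b/a=1.2$, a first-order transition occurs exactly at $(\Delta,\Delta_{\rm L})=(2V,V)\approx(5.97,2.99)\,\Omega$. There $M_s$ jumps from above $0.92$ to below $-0.92$.

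The threshold itself is a quantum critical point. At the symmetric point, let

$$
\chi=\max_i\sum_j\int_{-\infty}^{\infty}dt\,\langle\sigma_i(0)\sigma_j(t)\rangle
$$

be the susceptibility, and let $\gamma_L$ be the spectral gap on a torus of $L\times L$ cells.

**Theorem 2 (critical point).** *On the cut $\Delta=2V$, the phases coexist if and only if $\Delta_{\rm L}=V$ and $V>V_c$. At the symmetric point with $V\le V_c$,*

$$
\chi\ge\frac1{V_c-V},\qquad \limsup_{L\to\infty}\gamma_L\le\sqrt{6\Omega\,(V_c-V)} .\tag{4}
$$

*In particular, at $V=V_c$ the ground state is unique, $\chi=\infty$, and the gap closes.*

This is the full liquid–vapor diagram, with $\Omega/V$ acting as temperature and $\Delta_{\rm L}/V$ as pressure. Both theorems are proved in Appendix D.

## IV. First-order line at fixed blockade radius

We now fix $V/\Omega$ and vary both detunings, as in the experiment. Define

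$$
d_{\rm A}={\rm dist}\big(\Delta,[0,4V]\big),\qquad d_{\rm B}={\rm dist}\big(\Delta-\Delta_{\rm L},[0,2V]\big).
$$

**Theorem 3 (crossover).** *(a) If*

$$
\Big(1+\frac{d_{\rm A}^2}{\Omega^2}\Big)\Big(1+\frac{d_{\rm B}^2}{\Omega^2}\Big)>\Big(\frac{2V^2}{\Omega^2}\Big)^{2/3},\tag{5}
$$

*then the ground state is unique and $\inf_L\gamma_L>0$.*

*(b) Away from the symmetric point, coexistence requires $(\Delta-2V)(\Delta-\Delta_{\rm L}-V)>0$.*

The proof is in Appendix B. Condition (5) holds outside a bounded set, so a gapped path joins the A-rich and BC-rich regimes. At $R_b/a=1.2$, for example, it suffices that $d_{\rm A}$ or $d_{\rm B}$ exceed $2.42\,\Omega$.

It remains to show that coexistence extends into the region where the fields in Eq. (2) have opposite signs and no symmetry is left. Let $m_r$ be the equal-time average of $\sigma$ over the A sites of an $r\times r$ block of cells. Call a translation-invariant ground state *homogeneous* if ${\rm Var}(m_r)\to0$. Such a state has a nonfluctuating density, unlike a mixture of phases with different densities.

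**Theorem 4 (first-order line).** *The following holds for every $V>4\Omega/\sqrt3$, and for all but at most countably many $V$ in $(V_c,4\Omega/\sqrt3\,]$. A continuous line of coexistence points passes through the symmetric point. On it, $\Delta-\Delta_{\rm L}$ is a nondecreasing function of $\Delta$ over a bounded open interval. The line has two ends, exchanged by Eq. (3). At each end, one of two things happens:*

*(i) $D$ tends continuously to zero; or*

*(ii) $D>0$, and homogeneous ground states realize every value of $\langle\sigma_{\rm A}\rangle$ between $\langle\sigma_{\rm A}\rangle^-$ and $\langle\sigma_{\rm A}\rangle^+$.*

The first range covers all $R_b/a\ge1.15$. Case (ii) would require a continuum of distinct phases at one point. We do not expect it to occur, but we have not excluded it.

The proof (Appendix E) rests on the estimate

$$
{\rm Var}^\pm(m_r)\le C/r ,\tag{6}
$$

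which holds at all detunings with a locally bounded constant $C$ (Appendix C). The idea behind it is that a B atom acts as a noisy measurement of its two A neighbors. Once a column of B atoms is known, the adjacent columns of A atoms have little variance left. They are also conditionally independent mirror images, so they must be close to each other. This supplies the stiffness that is usually obtained from reflections through bonds.

## V. Discussion and outlook

These results go beyond the liquid–vapor analysis of Ref. [2] in three ways. First, the transition is established in the thermodynamic limit, with a necessary and sufficient condition on the blockade radius. Second, a continuous, gapless critical point is proved to exist, and it is confined to the ray $(\Delta,\Delta_{\rm L})=(2V,V)$. A finite-size scaling study of this point therefore needs only a one-parameter scan, whereas Ref. [2] was hindered by a two-parameter one. Third, the first-order line at fixed radius has a second end at large detuning.

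Several questions remain open. Equations (4) and (6) are consistent with $(2+1)$D Ising exponents but do not determine them. We have not located the two ends in Theorem 4, excluded its case (ii), or shown that its line contains all coexistence points. With the full $1/r^6$ interaction, the symmetric point survives at $\Delta=\frac12\sum_jV_{{\rm A}j}$ and $\Delta-\Delta_{\rm L}=\frac12\sum_jV_{{\rm B}j}$. However, some couplings in Eq. (2) then become antiferromagnetic, and our proofs do not apply. For the same reason, we make no claim about the collinear, star, or string phases.

## Appendix A: Path integral and correlation inequalities

A Trotter step $\varepsilon$ turns Eq. (2) into a classical Ising ferromagnet. Its spatial couplings are $J\varepsilon$, its fields are $h_i\varepsilon$, and its temporal coupling $J_\tau$ obeys $\tanh J_\tau=e^{-2\Gamma\varepsilon}$. In a finite space-time box, this model converges as $\varepsilon\to0$ to a measure on worldlines $\sigma_i(t)=\pm1$ [11]. Below, $x,y,\dots$ denote space-time points, $\sigma_U=\prod_{x\in U}\sigma_x$, and a semicolon denotes a covariance.

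The following inequalities hold on every finite ferromagnetic graph, and hence in this limit.

* **FKG** [12]. In any fields, increasing functions are positively correlated. The measure increases with the fields and boundary values.
* **Griffiths and GHS** [13]. In nonnegative fields, $\langle\sigma_U\sigma_{U'}\rangle\ge\langle\sigma_U\rangle\langle\sigma_{U'}\rangle\ge0$, and $\langle\sigma_x;\sigma_y\rangle$ decreases when any field increases.
* **Ding–Song–Sun (DSS)** [14]. The difference in $\langle\sigma_x\rangle$ between plus and minus boundary conditions is largest at zero field. In any fields, $\langle\sigma_x;\sigma_y\rangle$ is at most the zero-field value of $\langle\sigma_x\sigma_y\rangle$.
* **Lebowitz** [15]. At zero field, the first inequality below holds with free boundaries, and the second for any boundary condition $\nu$:

$$
\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle\le\langle\sigma_x\sigma_u\rangle\langle\sigma_y\sigma_v\rangle+\langle\sigma_x\sigma_v\rangle\langle\sigma_y\sigma_u\rangle,\tag{A1}
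$$

$$
\langle\sigma_U\rangle^+-\nu(\sigma_U)\ge\big|\langle\sigma_U\sigma_{U'}\rangle^+\nu(\sigma_{U'})-\langle\sigma_{U'}\rangle^+\nu(\sigma_U\sigma_{U'})\big| .\tag{A2}
$$

We also use the Fortuin–Kasteleyn (FK) representation at zero field [16]. In it, $\langle\sigma_x\sigma_y\rangle$ is a connection probability. The FK measure dominates independent percolation with edge probabilities $\tanh J_f$, where $J_f$ is the coupling on edge $f$. It also dominates the product of free FK measures on disjoint subgraphs.

These facts have the following standard consequences [11,17].

1. The states $\langle\cdot\rangle^\pm$ exist as monotone limits, are invariant under the lattice symmetries and time translations, and cluster. Put $m^\pm=\langle\sigma_{\rm A}\rangle^\pm$ and $\delta_\alpha=\langle\sigma_\alpha\rangle^+-\langle\sigma_\alpha\rangle^-$. The two states can be coupled monotonically, so uniqueness is equivalent to $\delta_{\rm A}=\delta_{\rm B}=0$.
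2. The plus state is continuous under decreasing limits of the fields, and the minus state under increasing limits. One-point functions are nondecreasing in the fields. They are upper semicontinuous in the plus state and lower semicontinuous in the minus state. At zero field, plus correlations are right-continuous in $J$, and those of the free state $\langle\cdot\rangle^0$ are left-continuous.
3. In a space-time box of side $N$, any Gibbs state has density at most $e^{CN^2}$ relative to the free-boundary measure. Sequences of Gibbs states with convergent parameters have subsequences that converge locally to Gibbs states.
4. Each translation-invariant Gibbs state gives a supporting plane of the concave energy density $e_0(J,h_{\rm A},h_{\rm B})$. The plus and minus states give its one-sided field derivatives. Hence, at fixed $h_{\rm A}$, $\delta_{\rm B}=0$ for all but countably many $h_{\rm B}$.

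## Appendix B: Uniqueness and the gapped crossover

### 1. A single worldline

For $d\ge0$, put $E_d=\frac12\sqrt{\Omega^2+d^2}$ and $W_d(t)=(\Gamma/E_d)^2e^{-2E_d|t|}$. This is the ground-state covariance of one spin in the constant field $d/2$.

**Lemma 1.** *(a) Let $g\ge g'$ be bounded fields on the time axis. Suppose that $d=0$, or that both fields are at least $d/2$, or that both are at most $-d/2$. Then*

$$
\langle\sigma(t)\rangle_g-\langle\sigma(t)\rangle_{g'}\le\int ds\,W_d(t-s)\,[g(s)-g'(s)] .
$$

*On the half-line $t\ge0$, with initial value $+$ for $g$ and $-$ for $g'$, the same bound holds with $2e^{-2\Gamma t}$ added.*

*(b) On a time circle of length $\beta\ge2$, with $|g|\le g_{\max}$,*

$$
c\le\int ds\,\langle\sigma(t);\sigma(s)\rangle_g\le1/\Gamma ,
$$

*where $c>0$ depends only on $g_{\max}$ and $\Gamma$ and can be chosen locally uniformly in them.*

*Proof.* (a) By DSS, changing a boundary value at distance $T$ changes $\langle\sigma(t)\rangle$ by at most $2e^{-2\Gamma T}$. The infinite-line expectations are therefore well defined. Now interpolate linearly between $g'$ and $g$. The covariance along the way is at most $W_0$ by DSS, and at most $W_d$ by GHS if $d>0$. On the half-line, interpolate with the initial value fixed to the common sign of the fields (either sign if $d=0$). Then change the initial value separately.

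(b) By DSS, the integral is at most its zero-field value $\tanh(\beta\Gamma)/\Gamma$. For the lower bound, condition on the path outside the unit interval centered at $t$. Inside, its density relative to a zero-field bridge lies between $e^{-2g_{\max}}$ and $e^{2g_{\max}}$. Thus ${\rm Var}\,\sigma(t)\ge c_1>0$ and $\mathbb P[\sigma(s)\ne\sigma(t)]\le C_1|s-t|$ for $|s-t|\le\frac12$. The covariance therefore exceeds $c_1/2$ on an interval of fixed length. Elsewhere it is nonnegative by FKG. ∎

### 2. Proof of Theorem 3

(a) Given its neighbors, an A worldline feels a field in $[-\Delta/2,\,2V-\Delta/2]$. A B or C worldline feels one in $[(\Delta-\Delta_{\rm L})/2-V,\,(\Delta-\Delta_{\rm L})/2]$. Lemma 1(a) thus applies with $d=d_{\rm A}$ or $d_{\rm B}$. Write

$$
w_\alpha=\int dt\, W_{d_\alpha}(t)=\Gamma^{-1}(1+d_\alpha^2/\Omega^2)^{-3/2}.
$$

Averaging over a monotone coupling of the plus and minus states gives a Dobrushin-type comparison [18]:

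$$
\delta_{\rm A}\le4Jw_{\rm A}\,\delta_{\rm B},\qquad \delta_{\rm B}\le2Jw_{\rm B}\,\delta_{\rm A}.\tag{B1}
$$

In particular, $\delta_{\rm A}$ and $\delta_{\rm B}$ always vanish together. Condition (5) is equivalent to $8J^2w_{\rm A}w_{\rm B}<1$, which forces both to vanish.

For the gap, consider the path measure on a spatial torus for $t\ge0$, with a fixed initial configuration. It is a Markov process whose generator is similar to $-(H-E_{\rm gs})$. Let $\delta_\alpha(t)$ be the difference in $\langle\sigma_\alpha(t)\rangle$ between the all-plus and all-minus starts. Lemma 1(a) gives

$$
\delta_{\rm A}(t)\le2e^{-2\Gamma t}+4J\int_0^\infty ds\,W_{d_{\rm A}}(t-s)\,\delta_{\rm B}(s),
$$

and likewise for B, with $2J$ in place of $4J$.

Choose $\gamma\in(0,2\Gamma)$ so that $8J^2w_{\rm A}w_{\rm B}<1$ still holds when each $W$ is multiplied by $e^{\gamma|t|}$. Iteration then gives $\delta_\alpha(t)\le Ce^{-\gamma t}$. By monotonicity, any two initial configurations lead to laws at time $t$ within total variation distance $3L^2Ce^{-\gamma t}$. Applying this to the slowest nonconstant eigenfunction of the generator yields $\gamma_L\ge\gamma$.

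(b) We use Preston's argument [19]. Suppose $h_{\rm A}\ge0$ and $h_{\rm B}>0$. By GHS, the finite-volume $\langle\sigma_{\rm B}\rangle$ is concave in $h_{\rm B}>0$. Its limit is therefore continuous, so $e_0$ is differentiable in $h_{\rm B}$ and $\delta_{\rm B}=0$. Equation (B1) then gives uniqueness. Exchanging the roles of A and B, and flipping all spins, covers every nonzero pair of fields with $h_{\rm A}h_{\rm B}\ge0$. ∎

## Appendix C: Infrared bound

Work on an $L\times L$ torus, with $L\ge4$ even and $\beta\ge2$. Let $a_{n,j}(t)$ be the A worldline in column $n$ and row $j$. Let $S(\mathbf k,\omega)$ be the space-time structure factor of these worldlines, with $\mathbf k\in[-\pi,\pi]^2$.

**Proposition 1.** *For all fields and all $\mathbf k\neq0$,*

$$
S(\mathbf k,\omega)\le\frac{C}{|\mathbf k|^2+\omega^2},
$$

*where $C$ is independent of $L$ and $\beta$ and is locally bounded in the parameters. Equation (6) follows.*

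### 1. Conditional variance

Consider the reflection $n\mapsto1-n$. It fixes two columns of B sites, whose worldlines we denote collectively by $\mathcal B$. Given $\mathcal B$, the two halves of the torus are independent mirror images, and each satisfies FKG.

Let $b_j$ be the B worldline between $a_{0,j}$ and $a_{1,j}$, and set

$$
\Sigma_n=\sum_j\int dt\,a_{n,j},\qquad R=\sum_j\int dt\,b_j,\qquad F=\mathbb E[R\,|\,\text{all A worldlines}].
$$

Given the A worldlines, the $b_j$ are independent, with fields $h_{\rm B}+J(a_{0,j}+a_{1,j})$. Lemma 1(b) has two consequences:

* $\mathbb E(F-R)^2\le L\beta/\Gamma$;
* $F-cJ(\Sigma_0+\Sigma_1)$ is an increasing function of the A worldlines.

By conditional FKG, this increasing function is positively correlated with $\Sigma_0+\Sigma_1$. Moreover, $R$ is a function of $\mathcal B$. Hence

$$
2c^2J^2\,\mathbb E\,{\rm Var}(\Sigma_0|\mathcal B)\le\mathbb E\,{\rm Var}(F|\mathcal B)\le\mathbb E(F-R)^2\le L\beta/\Gamma .\tag{C1}
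$$

Bounding a conditional variance by the error of an estimator is an idea familiar from stochastic localization [20].

The kernel $\mathbb E\,{\rm Cov}(a_{0,j}(t),a_{0,j'}(t')|\mathcal B)$ is nonnegative and invariant under translations in $j$ and $t$. Its Fourier transform is therefore largest at the origin, where Eq. (C1) bounds it by $C_0=1/(2c^2J^2\Gamma)$.

Define

$$
\hat a_n=(L\beta)^{-1/2}\sum_j\int dt\,e^{i(k_yj+\omega t)}a_{n,j}(t),\qquad G(n)=\mathbb E[\hat a_0^*\hat a_n].
$$

By reflection symmetry, $G$ is real and even. Since $\hat a_0$ and $\hat a_1$ are independent and identically distributed given $\mathcal B$,

$$
G(0)-G(1)=\tfrac12\mathbb E|\hat a_0-\hat a_1|^2=\mathbb E\,{\rm Var}(\hat a_0|\mathcal B)\le C_0 .\tag{C2}
$$

### 2. Spatial momenta

We next use the spectral representation, as in Ref. [21]. The transfer operator between neighboring A–C columns has the form $MM^\dagger$, where the bounded kernel $M$ couples such a column to a B column. It is thus positive and trace class.

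Expanding in its eigenbasis and using $G(n)=G(L-n)$, we find that $G(n)$ is a nonnegative combination of the functions $\lambda^n+\lambda^{L-n}$, with $0\le\lambda\le1$. Each such function contributes $(1-\lambda)(1-\lambda^{L-1})$ to $G(0)-G(1)$. Its Fourier transform at $k_x\ne0$ is

$$
\frac{(1-\lambda^L)(1-\lambda^2)}{(1-\lambda)^2+4\lambda\sin^2(k_x/2)}\le\frac{(1-\lambda)(1-\lambda^{L-1})}{\sin^2(k_x/2)} .
$$

Here we used that the denominator is at least $(1+\lambda)^2\sin^2(k_x/2)$, and that $1-\lambda^L\le(1+\lambda)(1-\lambda^{L-1})$. Equation (C2) now gives $S\le C_0/\sin^2(k_x/2)$. By rotation symmetry, the same holds with $k_y$.

### 3. Frequencies

Let $O=L^{-1}\sum_{i\in\rm A}e^{i\mathbf k\cdot\mathbf r_i}\sigma_i$, where $\mathbf r_i\in\mathbb Z^2$ labels the cell. For $\omega\ne0$, an expansion in eigenstates of $H$ gives

$$
S=\frac1Z\sum_{p,q}|O_{pq}|^2\frac{(e^{-\beta E_q}-e^{-\beta E_p})(E_p-E_q)}{(E_p-E_q)^2+\omega^2}\le\frac{\langle[O^\dagger,[H,O]]\rangle}{\omega^2}\le\frac{4\Gamma}{\omega^2}.
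$$

Combining the three bounds proves the stated estimate on $S$.

### 4. Block variance

Summing over Matsubara frequencies bounds the equal-time structure factor by $C\coth(\beta|\mathbf k|/2)/(2|\mathbf k|)$.

Suppose first that the ground state is unique, and let $L=\beta\to\infty$. The equal-time spectral measure then has density at most $C/|\mathbf k|$ away from the origin. By clustering, its atom at the origin is $\langle\sigma_{\rm A}\rangle^2$. Therefore

$$
{\rm Var}(m_r)\le C\int\frac{d^2k}{|\mathbf k|}\prod_{\mu=x,y}\min\Big(1,\frac{\pi^2}{r^2k_\mu^2}\Big)\le\frac{C'}r .
$$

By Appendix A and Eq. (B1), points of uniqueness are dense in $h_{\rm B}$. Approaching an arbitrary point through them, from above or below, gives Eq. (6) for the plus or minus state. ∎

## Appendix D: The critical point

### 1. A criterion for uniqueness

**Proposition 2.** *At zero field, $\langle m_r^2\rangle^0\to0$ implies $m^+=0$.*

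We follow the strategy of Refs. [6,7], but stay in finite volume and use estimates that are uniform in $\varepsilon$.

*Setup.* Let $\mathcal G$ be the Trotter graph of a box of $N\times N$ cells and duration $N$. Form $\mathcal G^+$ by attaching all edges that leave the box to a ghost vertex $\mathfrak g$.

A current assigns integers $n_f\ge0$ to the edges and has weight $w(n)=\prod_fJ_f^{n_f}/n_f!$. Its sources $\partial n$ are the vertices of odd total current. Let $\mathbb P$ be the law of independent sourceless currents $n^0$ on $\mathcal G$ and $n^+$ on $\mathcal G^+$, with normalizations $Z^0$ and $Z^+$.

An edge is *open* if $n^0_f+n^+_f>0$. The mean of each current on $f$ is $J_f$ times a spin correlation. A spatial edge is therefore open with probability at most $2J\varepsilon$.

The switching lemma [7,22] concerns weighted sums over pairs of currents with prescribed sources. Suppose the summand depends only on $n^0+n^+$ and contains the indicator that $x\leftrightarrow y$ in $\mathcal G$. Then the sum is unchanged when both source sets are replaced by their symmetric differences with $\{x,y\}$. In particular,

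$$
\mathbb P(x\leftrightarrow y\text{ in }\mathcal G)=\langle\sigma_x\sigma_y\rangle^0_{\mathcal G}\,\langle\sigma_x\sigma_y\rangle^+_{\mathcal G},\tag{D1}
$$

$$
\langle\sigma_x\sigma_y\rangle^+_{\mathcal G}-\langle\sigma_x\sigma_y\rangle^0_{\mathcal G}=\frac1{Z^0Z^+}\sum_{\partial n^0=\emptyset,\ \partial n^+=\{x,y\}}w(n^0)\,w(n^+)\,\mathbf 1[x\not\leftrightarrow y\text{ in }\mathcal G].\tag{D2}
$$

*Step 1: inserting connections.* Let $Q$ be a rectangular block of cells of unit duration, not adjacent to $\mathfrak g$. In the free model on $Q$, all two-point functions exceed a constant $c_Q>0$ that is independent of small $\varepsilon$.

To see this, use the comparison with independent percolation. Each time segment is entirely open with probability $e^{-2\Gamma}$. Each spatial bond is open at some time with probability tending to $1-e^{-J}$.

Now condition on both currents on all edges not inside $Q$. The currents inside are independent, with some prescribed sources. For any $x_1,\dots,x_\ell\in Q$,

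$$
\mathbb P(x_1,\dots,x_\ell\text{ are connected inside }Q\mid\text{outside})\ge c_Q^{2(\ell-1)} .\tag{D3}
$$

Indeed, switching on $\{x_1,x_\ell\}$ removes $x_\ell$ from the event and changes the sources. It also produces two factors of the form $\langle\sigma_U\sigma_{x_1}\sigma_{x_\ell}\rangle_Q/\langle\sigma_U\rangle_Q$. Each is at least $c_Q$ by Griffiths' inequality. Induction on $\ell$, for arbitrary sources, proves Eq. (D3).

*Step 2: connections to the boundary.* Suppose that $m^+>0$. By hypothesis, there is a displacement $v$ between A sites with $\langle\sigma_0\sigma_v\rangle^0<(m^+)^2$.

Take an A site $x$ at an integer time, put $y=x+v$, and choose a block $q$ of fixed shape containing both. Let $\mathcal F$ be the event that $q$ is joined to $\mathfrak g$ by open edges not inside $q$. Every term in Eq. (D2) satisfies $\mathcal F$, because $n^+$ must connect $x$ to $y$ through $\mathfrak g$.

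Fix the currents outside $q$. Removing the sources $x,y$ multiplies the total weight inside $q$ by at least $c_q$, again by Griffiths' inequality. So the right-hand side of Eq. (D2) is at most $\mathbb P(\mathcal F)/c_q$. By Eq. (D3), $\mathbb P(x\leftrightarrow\mathfrak g)\ge c_q^2\,\mathbb P(\mathcal F)$.

As $\varepsilon\to0$, the left-hand side of Eq. (D2) converges to a limit of at least $(m^+)^2-\langle\sigma_0\sigma_v\rangle^0>0$. Consequently,

$$
\mathbb P(x\leftrightarrow\mathfrak g)\ge\theta>0
$$

for all such $x$ beyond a fixed distance from the boundary. The constant $\theta$ does not depend on $N$, provided $\varepsilon$ is small enough for that $N$.

*Step 3: three arms.* Let $Q$ be an $r\times r$ block of unit duration in this interior region. Delete its vertices from $\mathcal G$. Let $\mathcal E_Q$ be the event that at least three of the remaining open clusters have an open edge to $Q$ and an open edge to $\mathfrak g$.

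Let $Y$ count the A sites in the first time slice of $Q$ that are connected to $\mathfrak g$. Outside $\mathcal E_Q$, these sites lie in at most two clusters of $\mathcal G$. Then $Y^2$ is at most twice the number of connected ordered pairs. Equation (D1) gives

$$
\theta^2r^4\le\mathbb E\,Y^2\le2r^4\langle m_r^2\rangle^0+r^4\,\mathbb P(\mathcal E_Q)+o(1)\qquad(\varepsilon\to0).
$$

Fix $r$ with $\langle m_r^2\rangle^0<\theta^2/8$. Then $\mathbb P(\mathcal E_Q)\ge\theta^2/2$ for small $\varepsilon$.

Call a vertex of $Q$ an *entry point* if it has an open edge leaving $Q$. The mean number of entry points is bounded uniformly in $N$ and $\varepsilon$. By Markov's inequality, there is a fixed $\ell$ such that, with probability at least $\theta^2/4$, $\mathcal E_Q$ occurs and there are at most $\ell$ entry points. This event depends only on edges not inside $Q$.

Call $Q$ a *trifurcation* if $\mathcal E_Q$ occurs and all entry points are connected inside $Q$. By Eq. (D3), this has probability at least $\rho=\theta^2c_Q^{2\ell}/4$.

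*Step 4: counting.* We finish with the Burton–Keane argument [23]. Place of order $N^3$ vertex-disjoint copies of $Q$ in the interior. Contract each trifurcation to a point, and replace each open ghost edge by a pendant leaf.

Contraction creates no new connections outside the contracted block. Each contracted point therefore separates at least three groups of leaves. It is then a branch point of any spanning forest, pruned to the paths between these leaves.

A finite forest has at least as many leaves as branch points. Thus the number of trifurcations is at most the number of open ghost edges. Their means are at least a constant times $\rho N^3$ and at most $CN^2$, respectively. This is impossible for large $N$. ∎

### 2. Proof of Theorem 1

At zero field, $m^+$ is nondecreasing in $V$ by Griffiths' inequality. Define $V_c=\sup\{V:m^+=0\}$. Theorem 3(a) gives $V_c\ge\Omega/\sqrt2$.

Every site lies on a straight transverse-field Ising chain contained in the lattice. For $J>\Gamma$, the two-point function of such a chain tends to $(1-\Gamma^2/J^2)^{1/4}$ at large distance [24]. Griffiths' inequality and clustering then give

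$$
\langle\sigma_i\rangle^+\ge(1-4\Omega^2/V^2)^{1/8}\qquad(V>2\Omega).
$$

This proves $V_c\le2\Omega$ and the lower bound in (c).

For $V<V_c$, the state is unique, so Eq. (6) gives $\langle m_r^2\rangle^0\le C/r$. By left-continuity of the free state, the same bound holds at $V_c$. Proposition 2 yields $m^+=0$ there, and Eq. (B1) yields $D=0$. Right-continuity of the plus state shows that $D\to0$ at the symmetric point as $V\downarrow V_c$.

Finally, DSS bounds $\delta_{\rm A}$ and $\delta_{\rm B}$ at arbitrary fields by their zero-field values. This gives (a), (b), and the rest of (c). ∎

### 3. Proof of Theorem 2

On the cut $\Delta=2V$, we have $h_{\rm A}=0$. The description of the coexistence set follows from Theorems 1 and 3(b).

Let $\chi_\Lambda$ be the susceptibility in a free space-time box $\Lambda$, maximized over the base point. Each site has at most four neighbors, so Eq. (A1) gives the usual differential inequality $d\chi_\Lambda/dJ\le4\chi_\Lambda^2$ [22]. Integrating and letting $\Lambda$ grow, we obtain, for the free states,

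$$
\chi(V)^{-1}\le\chi(V')^{-1}+(V'-V)\qquad(V'>V).
$$

For $V'>V_c$, Proposition 2 shows that the free equal-time correlations are not summable. Griffiths' inequality gives $\langle\sigma_i(0)\sigma_j(t)\rangle^0\ge e^{-2\Gamma|t|}\langle\sigma_i\sigma_j\rangle^0$, so $\chi(V')=\infty$. Letting $V'\downarrow V_c$ proves the first bound in Eq. (4).

On a torus, the ground state is nondegenerate, and $\Sigma=\sum_i\sigma_i$ has zero mean. Writing $\omega_p\ge\gamma_L$ for the excitation energies,

$$
\int dt\,\langle\Sigma(0)\Sigma(t)\rangle=2\sum_{p>0}\frac{|\Sigma_{p0}|^2}{\omega_p}\le\frac{\langle[\Sigma,[H,\Sigma]]\rangle}{\gamma_L^2}\le\frac{12\,\Gamma L^2}{\gamma_L^2}.
$$

All correlations on the left are nonnegative. For $V\le V_c$, they converge to those of the unique ground state. Fatou's lemma gives $\chi\le\liminf_L6\Omega/\gamma_L^2$, which proves the second bound. ∎

## Appendix E: The first-order line

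### 1. Local continuation

We use a forbidden-interval argument, in the spirit of Refs. [25].

**Lemma 2.** *Let $P=(h_{\rm A}^*,h_{\rm B}^*)$ be a coexistence point. Suppose some $u\in(m^-,m^+)$ is not the value of $\langle\sigma_{\rm A}\rangle$ in any homogeneous ground state at $P$. Then a continuous nonincreasing graph $h_{\rm B}=\varphi(h_{\rm A})$ of coexistence points passes through $P$ and extends to both sides of it.*

*Proof.* There is an $\eta>0$ such that $m^+$ and $m^-$ avoid $[u-\eta,u+\eta]$ throughout a neighborhood of $P$. Otherwise, some sequence of plus or minus states, with parameters tending to $P$, would have $\langle\sigma_{\rm A}\rangle\to u$. By Eq. (6), a subsequential limit would be a homogeneous ground state at $P$ with this value.

Fix a small $s>0$. Monotonicity and the density of uniqueness points give

$$
m^+(h_{\rm A}^*,h_{\rm B}^*-s)\le m^-(P)<u<m^+(P)\le m^-(h_{\rm A}^*,h_{\rm B}^*+s).
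$$

By semicontinuity, $m^+(h_{\rm A},h_{\rm B}^*-s)<u<m^-(h_{\rm A},h_{\rm B}^*+s)$ for $h_{\rm A}$ near $h_{\rm A}^*$. Hence

$$
\varphi(h_{\rm A})=\inf\{h_{\rm B}:m^+(h_{\rm A},h_{\rm B})>u\}
$$

lies within $s$ of $h_{\rm B}^*$. On this graph, one-sided continuity and the forbidden interval give $m^-\le u-\eta$ and $m^+\ge u+\eta$, so the phases coexist.

Since $s$ is arbitrary, $\varphi$ passes continuously through $P$. The same argument gives continuity at every other point of the graph. Monotonicity of $m^+$ in $h_{\rm A}$ makes $\varphi$ nonincreasing. ∎

### 2. Long-range order at the symmetric point

**Lemma 3.** *For the values of $V$ in Theorem 4, every translation-invariant ground state $\nu$ at the symmetric point has $\liminf_r\nu(m_r^2)>0$.*

*Proof.* Suppose first that $V>V_c$ and that $e_0$ is differentiable in $J$ at zero field. By concavity, this excludes only countably many values.

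Then $\nu$ and the plus state have the same sum of the four equal-time bond correlations in a cell. By Eq. (A2), each bond correlation of $\nu$ is at most its plus value, so all four agree. Following Lebowitz [15], apply Eq. (A2) successively along a lattice path, with $U$ the last bond and $U'$ the endpoints of the preceding path. All equal-time two-point functions then agree, and $\nu(m_r^2)\ge(m^+)^2$.

Now let $V>4\Omega/\sqrt3$. We claim that

$$
\nu(\sigma_x\sigma_y)\ge2\langle\sigma_x\sigma_y\rangle^0-1 .\tag{E1}
$$

Choose a box $q$ containing $x$ and $y$, and place of order $N^3$ disjoint translates of it in a box of side $N$. In the FK coupling of the free measure,

$$
\sigma_x\sigma_y\ge2\cdot\mathbf 1[x\leftrightarrow y\text{ inside }q]-1 .
$$

The indicators for the translates dominate independent ones of mean $\langle\sigma_x\sigma_y\rangle^0_q$. Fix $s>0$. By Hoeffding's inequality, the average of $\sigma_x\sigma_y$ over the translates falls below $2\langle\sigma_x\sigma_y\rangle^0_q-1-s$ with probability at most $e^{-c_sN^3}$, uniformly in $\varepsilon$.

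Under $\nu$, this probability is at most $e^{CN^2-c_sN^3}$, which tends to zero. Translation invariance, followed by $s\to0$ and $q$ growing to the whole space, gives Eq. (E1).

Two A sites are joined by one horizontal and one vertical chain. When both coordinate differences tend to infinity, Griffiths' inequality and Ref. [24] give $\liminf\langle\sigma_x\sigma_y\rangle^0\ge(1-4\Omega^2/V^2)^{1/2}$. Therefore

$$
\liminf_r\nu(m_r^2)\ge2\sqrt{1-4\Omega^2/V^2}-1>0 .\qquad∎
$$

### 3. Proof of Theorem 4

By Lemma 3, no homogeneous ground state at the symmetric point has $\langle\sigma_{\rm A}\rangle=0$. Lemma 2 with $u=0$ therefore gives a line through that point.

Extend it to a maximal continuous nonincreasing graph of coexistence points over an interval $0\le h_{\rm A}<s$, and reflect it using Eq. (3). By Theorem 3(a), this graph is bounded. Since it is monotone, it has a limit point $P$ as $h_{\rm A}\uparrow s$.

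If $D(P)=0$, upper semicontinuity of $D$ gives case (i). If $D(P)>0$ and case (ii) failed, Lemma 2 would continue the graph beyond $P$, contradicting maximality. ∎

## References

[1] H. Labuhn *et al.*, Nature **534**, 667 (2016); S. Ebadi *et al.*, Nature **595**, 227 (2021).

[2] M. R. Hirsbrunner *et al.*, *Quantum criticality and nonequilibrium dynamics on a Lieb lattice of Rydberg atoms*, arXiv:2508.05737.

[3] M. E. Fisher, Phys. Rev. **113**, 969 (1959); N. D. Mermin, Phys. Rev. Lett. **26**, 957 (1971).

[4] J. Strečka and K. Karľová, arXiv:2607.11661.

[5] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[6] J. E. Björnberg, Commun. Math. Phys. **337**, 879 (2015).

[7] M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[8] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

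[9] J. E. Björnberg, Commun. Math. Phys. **323**, 329 (2013).

[10] *Detouring Far from Criticality: A Shortcut to Scalable State Preparation in Rydberg Arrays*, arXiv:2612.33630.

[11] J. E. Björnberg and G. R. Grimmett, J. Stat. Phys. **136**, 231 (2009).

[12] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[13] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[14] J. Ding, J. Song, and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023), Theorem 1.1 and Corollary 1.3.

[15] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); J. Stat. Phys. **16**, 463 (1977).

[16] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[17] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

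[18] R. L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970).

[19] C. J. Preston, Commun. Math. Phys. **35**, 253 (1974).

[20] A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).

[21] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[22] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[23] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[24] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[25] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).
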